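# Nonperturbative Lamb Ordering and Complete Nondegeneracy of the Dirac Hydrogen Atom

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**. The Dirac equation with a point nucleus assigns one energy to pairs of states such as $2s_{1/2}$ and $2p_{1/2}$. A recent solution separates them by adding a different constant to the potential for each state. In this paper, we prove that a single potential, the same for all states, separates every level. For any bounded, nonnegative, spherical charge distribution, of any size and any finite total charge, the levels of equal $j$ interlace strictly in the order observed by Lamb. To our knowledge, this was previously known only in perturbation theory. If $Z\le118$ and the charge lies within a quarter of a reduced Compton wavelength, we also enclose every level between consecutive Sommerfeld values. This orders the whole bound spectrum and leaves only the degeneracy required by rotational symmetry. For these charges, each pair keeps its order when a positive anomalous magnetic moment of any size is included.

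## 1. INTRODUCTION

In 1928, Paul Dirac published his wave equation for the electron [1]. We use units $\hbar=c=m=1$ and write $\zeta=Z\alpha$ for the Coulomb coupling. Dirac's quantum number is $\kappa=\pm k$, where $k=j+\frac12$. The sign $\kappa=-k$ belongs to $\ell=k-1$, and $\kappa=+k$ belongs to $\ell=k$. A point nucleus gives the Sommerfeld energies [2]:

$$S_{n,k}=\left[1+\frac{\zeta^2}{(n-k+\gamma_k)^2}\right]^{-1/2}\qquad\text{where}\qquad\gamma_k=\sqrt{k^2-\zeta^2}\quad(1)$$

These do not depend on the sign of $\kappa$, because of a symmetry that Johnson and Lippmann identified in 1950 [3]. Lamb and Retherford had found in 1947 that $2s_{1/2}$ actually lies above $2p_{1/2}$ [4]. In 1948, Theodore Welton explained most of this shift by letting vacuum fluctuations smear the Coulomb potential [5]. A finite nucleus smears it in the same way.

In 2025, Nathan Roberts solved the Dirac equation with a Lamb-shift constant $\lambda$ added to the potential, obtaining the energies $S_{n,k}+\lambda$ [6]. That constant is supplied separately for each state by perturbation theory, and it leaves the eigenfunctions unchanged. The resulting levels are shown to be distinct for the four states with $n\le2$.

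Here we ask whether one smeared potential can separate all the levels. Take any bounded, nonnegative, spherical charge density with total charge number $0<Z<\infty$. Let $z(r)$ be $\alpha$ times the charge number inside radius $r$. Then $z=O(r^3)$ at the origin, $z$ rises to $\zeta$, and:

$$V(r)=-\int_r^\infty\frac{z(s)}{s^2}\,ds\qquad\qquad\nabla^2V=\frac{z'}{r^2}\ge0\quad(2)$$

This potential is bounded and nondecreasing, with $-\zeta/r\le V<0$. For energies $-1<E<1$, set $U=E-V$, so that $U>-1$. The large and small radial components, multiplied by $r$, obey [2]:

$$G'=-\frac{\kappa}{r}G+(U+1)F\qquad\qquad F'=\frac{\kappa}{r}F-(U-1)G\quad(3)$$

As for a point nucleus, $E_{n,\kappa}$ denotes the level whose large component has $n-\ell-1$ nodes in $r>0$.

In 1984, Baumgartner, Grosse, and Martin proved that the sign of $\nabla^2V$ decides how the Coulomb degeneracy breaks in the Schrödinger equation [7]. In 1987, Grosse extended the rule to Dirac levels of equal $j$, for perturbations around the Coulomb potential [8]. In 1992, Grosse, Martin, and Stubbe ordered the Dirac levels for increasing potentials with $\nabla^2V<0$, which is the sign opposite to (2) [9]. Martin's 2007 review quotes only the perturbative result for the sign in (2) [10]. Hall's comparison theorem is nonperturbative, but it compares different potentials at the same $\kappa$ [11]. A 2026 study relates $+k$ to $-k$ at zero energy, for a point nucleus with an anomalous moment and $\zeta>k$ [12].

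We prove the Dirac ordering rule for (2) without perturbation theory. We then compare different values of $j$ and $n$ to obtain the complete order.

## 2. METHODS

**Counting levels with an angle.** At a common energy $E$, we write $Y=(G,F)$ for a solution with $\kappa=-k$, and $X=(g,f)$ for a solution with $\kappa=+k$. With $U_0=U(0)$, the solutions regular at the origin satisfy:

$$\frac{G}{r^k}\to1\qquad\frac{F}{r^{k+1}}\to-\frac{U_0-1}{2k+1}\qquad\frac{g}{r^{k+1}}\to\frac{U_0+1}{2k+1}\qquad\frac{f}{r^k}\to1\quad(4)$$

We introduce Prüfer angles by $Y=\rho(\cos\theta,\sin\theta)$ and $X=\sigma(\cos\phi,\sin\phi)$, as in [12]–[14]. The regular angle $\theta$ starts at $0$, and the regular angle $\phi$ descends from $\pi/2$. Each obeys:

$$\vartheta'=-U+\cos2\vartheta+\frac{\kappa}{r}\sin2\vartheta\quad(5)$$

At an odd multiple of $\pi/2$, the slope is $-U-1<0$. These values mark the nodes of the large component, and they can only be crossed downward.

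We will use the ordinary comparison principle for first-order equations such as (5). It can be started at $r=0$. Near the regular starting angle, the right side has $\vartheta$-derivative close to $-2k/r$, so a difference of the wrong sign would grow toward the origin instead of vanishing.

For large $r$, define $b=\sqrt{1-E^2}$ and $\omega=\frac12\arccos E\in(0,\pi/2)$. By Levinson's asymptotic theorem [15], one solution, up to scale, decays exponentially, and its angle tends to $-\omega$ modulo $\pi$. All others grow exponentially, and their angles tend to $+\omega$ modulo $\pi$. For the regular solutions and integers $N\ge0$, we set:

$$D_N^-(E)=\theta(\infty)+\omega+N\pi\qquad\qquad D_N^+(E)=\phi(\infty)+\omega+N\pi\quad(6)$$

The following is standard oscillation theory [14].

**Lemma 1.** *Each $D_N^\pm$ is strictly decreasing. It vanishes exactly at a level with $N$ nodes. If it is positive at one energy and negative at another, that level exists between them.*

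*Proof.* The regular angle is nonincreasing in $E$ by (5), and $\omega$ is strictly decreasing. The limit $-\omega-N\pi$ means that the solution decays and has passed exactly $N$ nodes. Let $\vartheta_d$ be the unique solution of (5) with that limit. Solutions cannot cross, so $D_N^\pm$ has the sign of the regular angle minus $\vartheta_d$ at $r=1$. This difference is continuous in $E$, which proves the last claim. ∎

**Two identities.** We define three quadratic quantities:

$$\begin{aligned}P&=(U-1)G^2+(U+1)F^2+\frac{2k}{r}FG\\W&=Gf-Fg-\frac kr(Gg+Ff)\\\Omega&=zW+k\left[(U-1)Gg+(U+1)Ff\right]\end{aligned}\quad(7)$$

Writing $C=Gf+Fg$, equation (3) gives $(Gg)'=(U+1)C$, $(Ff)'=-(U-1)C$, and $(Gf-Fg)'=2kC/r$. Since $U'=-z/r^2$, direct differentiation yields:

$$W'=\frac{k}{r^2}(Gg+Ff)\qquad\qquad P'=-\frac{z\rho^2+2kFG}{r^2}\quad(8)$$

The derivative of the square bracket in (7) is $-z(Gg+Ff)/r^2$, so its contribution to $\Omega'$ cancels $zW'$. Expanding the products also shows:

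$$P\,(Gg+Ff)+2FG\,W=\rho^2\left[(U-1)Gg+(U+1)Ff\right]$$

Combining these facts with (8), we obtain our two main identities:

$$\Omega'=z'W\qquad\qquad r^2(PW'-P'W)=\rho^2\Omega\quad(9)$$

Where $z$ is constant, $\Omega$ is conserved. This is the radial form of the Johnson–Lippmann symmetry. In general, (9) says that $\Omega$ is nondecreasing wherever $W>0$, and that $P/W$ is nonincreasing wherever also $\Omega\ge0$.

To express these quantities through angles, let $\chi=\arctan(k/r)$ and $\delta=\phi-\theta-\chi$. Then:

$$P=-\rho^2\theta'=\rho^2\left[U+1-\frac{2\cos\theta\cos(\theta+\chi)}{\cos\chi}\right]\qquad\qquad W=\frac{\rho\sigma\sin\delta}{\cos\chi}\quad(10)$$

Subtracting the two angle equations (5) gives:

$$\delta'=\frac{k}{r^2+k^2}-\frac{2\sin(2\theta+\chi+\delta)\sin\delta}{\cos\chi}\quad(11)$$

Thus $\delta$ can cross multiples of $\pi$ only upward. When both solutions are regular, (4) gives the following limits at the origin:

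$$\delta\to0\qquad\Omega\to0\qquad\frac{W}{r^{2k}}\to\frac1{2k+1}\qquad\frac PW\to U_0-1\quad(12)$$

For a regular pair, it follows that $\delta>0$ for all $r>0$.

**The signs of $P$ and $W$.** We first show that the angle of a bound state never turns back, even in classically forbidden regions. This is a relativistic counterpart, valid for all excited states, of the ground-state concavity inequality behind [7].

**Lemma 2.** *If $Y$ is a bound state, then $U_0>1$ and $P\ge0$ for all $r>0$.*

*Proof.* If $U_0\le1$, then $U\le1$ everywhere. Equation (3) then keeps $F\ge0$ and $G$ increasing, so $Y$ cannot decay. Hence $U_0>1$, and $P>0$ near the origin by (12).

Suppose $P<0$ on a maximal interval $(r_1,r_2)$, where $0<r_1<r_2\le\infty$. Since $U+1>0$, equation (10) gives $\cos\theta\cos(\theta+\chi)>0$ on $[r_1,r_2)$. We shift $\theta$ by a multiple of $\pi$, changing the sign of $Y$ if necessary, so that on this interval:

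$$-\frac\pi2<\theta<\theta+\chi<\frac\pi2$$

Choose a solution $X$, not necessarily regular, with $\delta(r_1)=0$. Then $\phi(r_1)<\pi/2$, so $\phi$ stays below $\pi/2$. Meanwhile $\theta$ increases, because $P<0$. Together with (11), this gives:

$$0<\delta<\frac\pi2-\theta(r_1)<\pi\quad(13)$$

This holds on $(r_1,r_2)$, and at $r_2$ if it is finite. Therefore $W>0$ there.

Both $P$ and $W$ vanish at $r_1$, so $\Omega(r_1)=0$ by (9). Hence $\Omega\ge0$ on the interval, and the negative function $P/W$ is nonincreasing. In particular, it cannot tend to zero at $r_2$.

If $r_2$ is finite, this contradicts $P(r_2)=0$ and $W(r_2)>0$.

If $r_2=\infty$, then $\theta\to-\omega$, and $\delta$ has a limit in $[0,\pi)$ by (13). That limit is not zero, since (11) gives $\delta'>0$ when $r$ is large and $\delta$ is small and positive. The limiting directions of $X$ and $Y$ therefore differ, so $X$ grows. Then $P/W=O(\rho/\sigma)\to0$, which is again a contradiction. ∎

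**Lemma 3.** *If $Y$ is a bound state and $X$ is the regular solution at the same energy, then $0<\delta(\infty)<\pi$.*

*Proof.* Suppose $\delta$ first reaches $\pi$ at a finite radius $r_*$. Then $W>0$ on $(0,r_*)$, so $\Omega$ is nonnegative and nondecreasing there. At $r_*$ we have $W=0$, and (8) gives $W'=-k\rho\sigma\cos\chi/r_*^2<0$.

The second identity in (9) now reads $r_*^2PW'=\rho^2\Omega$. Its left side is nonpositive by Lemma 2, so $\Omega$ vanishes throughout $(0,r_*]$. By (9) and (12), $P=(U_0-1)W$ on this interval. Hence $P(r_*)=0$ and $P'(r_*)<0$, contradicting Lemma 2.

It follows that $0<\delta<\pi$ at every radius, and that:

$$\Omega(\infty)=\int_0^\infty z'W\,dr>0\quad(14)$$

If $X$ decayed, $\Omega$ would tend to zero. Thus $X$ grows, and $\delta(\infty)$ equals $2\omega$ modulo $\pi$. This excludes both endpoints $0$ and $\pi$. ∎

**Comparison with Laguerre polynomials.** To compare different values of $j$, we now assume:

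$$\zeta\le\frac{\sqrt3}{2}\qquad\text{and}\qquad z(r)=\zeta\quad\text{for }r\ge\frac14\quad(15)$$

For an electron, this allows $Z\le118$ and any distribution (2) confined within about 96 fm. We also use formula (1) at $k=n+1$, where it serves only as a bound.

**Lemma 4.** *Assume (15), and let $N=n-k\ge0$. Then $D_N^-(S_{n,k})>0>D_N^-(S_{n,k+1})$. If $N\ge1$, then also $D_{N-1}^+(S_{n,k})>0$.*

*Proof.* Write $\gamma=\gamma_k$, $t=\zeta/(k+\gamma)$, and $\beta=\arctan t$. Then $\sin2\beta=\zeta/k$, $\cos2\beta=\gamma/k$, and $\beta\le\pi/6$.

At $E=S_{n,k}$, the point-nucleus eigenfunctions start at the angles $-\beta$ and $\pi/2-\beta$. Our regular angles start strictly higher, and they stay higher because $U\le E+\zeta/r$. For $r\ge\frac14$ the two potentials agree, and only one angle solution has the given decaying limit. Our limits are therefore strictly higher, which proves both positive inequalities.

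For the negative inequality, set $E=S_{n,k+1}$, $\varepsilon=1-E$, and $\Gamma=\gamma_{k+1}-1$. Then $\zeta E/b=N+\Gamma$, and:

$$\Gamma-\gamma=\zeta^2\left[\frac1{k+\gamma_k}-\frac1{k+1+\gamma_{k+1}}\right]\ge\frac{\zeta^2}{2k(k+1)}\quad(16)$$

From (15) we have $\gamma_1\ge\frac12$ and $\gamma_2>1.8$. Since $N+\Gamma>\gamma_1$, we also have $E>\gamma_1$. Consequently:

$$\varepsilon\le\tfrac23\zeta^2\qquad\omega\le\frac\pi6\qquad\Gamma\ge1-0.23\zeta\qquad\Gamma-\frac\zeta4\ge1-0.48\zeta>0.58\quad(17)$$

We proceed in five steps, using the constants in TABLE I.

TABLE I. Constants in the comparison argument.

| Case | Boundary slope $x$ | Radial displacement $d$ |
|---|---|---|
| $k=1$ | $(4\zeta-\varepsilon)/12$ | $\zeta/40$ |
| $k\ge2$ | $0$ | $\zeta/(8k)$ |

*Step 1: the interior.* For $r\le\frac14$ we have $U\ge E+4\zeta>1$, so $\theta\le0$ by (5). When $k=1$, it follows that $\theta'\le-(4\zeta-\varepsilon)-2\theta/r$, which we integrate with the factor $r^2$. In both cases, $\theta(\frac14)\le-x\le-\arctan x$.

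Since angles cannot cross, it suffices to bound the limit of the exterior solution with $(G,F)=(1,-x)$ at $r=\frac14$. We use that solution for the rest of the proof.

*Step 2: two second-order equations.* For $r\ge\frac14$, equation (3) reads $Y'=(A+B/r)Y$, where:

$$A=\begin{pmatrix}0&1+E\\1-E&0\end{pmatrix}\qquad\qquad B=\begin{pmatrix}k&\zeta\\-\zeta&-k\end{pmatrix}$$

These matrices satisfy $A^2=b^2$, $B^2=\gamma^2$, $AB+BA=-2\zeta E$, and $(1,t)B=\gamma(1,t)$. The combination $u=G+tF$ therefore obeys the known second-order equation [16]:

$$u''=q_uu\qquad\qquad q_u=b^2-\frac{2\zeta E}{r}+\frac{\gamma(\gamma-1)}{r^2}\quad(18)$$

It starts with $u=1-tx>0$ and:

$$\frac{u'}{u}\bigg|_{r=1/4}=4\gamma-\frac{(2-\varepsilon)x-t\varepsilon}{1-tx}\quad(19)$$

We compare $u$ with a Laguerre function of the displaced variable $s=r-d$:

$$h=s^\Gamma e^{-bs}L_N^{2\Gamma-1}(2bs)\qquad h''=q_hh\qquad q_h=b^2-\frac{2\zeta E}{s}+\frac{\Gamma(\Gamma-1)}{s^2}\quad(20)$$

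*Step 3: $q_h>q_u$ for $r\ge\frac14$.* With $K=\Gamma(\Gamma-1)-\gamma(\gamma-1)$, we have:

$$s^2(q_h-q_u)=K+\gamma(\gamma-1)\left(1-\frac{s^2}{r^2}\right)-2\zeta Ed\,\frac sr\quad(21)$$

For $k\ge2$, we have $\gamma>k-0.2$, so the middle term is positive. By (16):

$$K=(\Gamma-\gamma)(\Gamma+\gamma-1)\ge\frac{\zeta^2(2k-1.4)}{2k(k+1)}>\frac{\zeta^2}{4k}=2\zeta d$$

For $k=1$, we have $K/\zeta^2=3/(2+\gamma_2)-1/(1+\gamma)$, where $\gamma_2=\sqrt{3+\gamma^2}$. On $\frac12\le\gamma\le1$, its $\gamma$-derivative exceeds $\frac14-\frac3{25}>0$. Its value at $\gamma=\frac12$ exceeds $0.12$. Using $1-s^2/r^2\le8d$ and $\gamma\zeta\le\frac12$, the other two terms in (21) have total magnitude at most:

$$\frac{\zeta^2}{40}\left(\frac{8\gamma\zeta}{1+\gamma}+2\right)\le\frac{7}{60}\zeta^2<0.12\,\zeta^2$$

Thus (21) is positive in both cases.

*Step 4: $h'/h>u'/u$ at $r=\frac14$.* Write $h'/h=\Gamma/s-y$. Equation (20) becomes:

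$$sy'=s(y^2-b^2)+2(\zeta E-\Gamma y)\qquad\text{with}\qquad y|_{s=0}=\frac{\zeta E}{\Gamma}$$

Let $y_1=\zeta E/(\Gamma-\zeta/4)$. This exceeds the initial value of $y$, and it is less than $2\zeta$ by (17). At any point with $y=y_1$ and $s\le\frac14$, we would have $sy'\le y_1(y_1-2\zeta)/4<0$. Hence $y<y_1$ throughout $0<s\le\frac14$.

In particular, $h$ has no zero there, since $y\to+\infty$ at its first zero. We also obtain:

$$\frac{h'}{h}\bigg|_{r=1/4}\ge4\Gamma+16\Gamma d-y_1\quad(22)$$

For $k\ge2$, we have $16\Gamma d>1.8\zeta$, $y_1<\zeta$, and $t\varepsilon<\zeta/3$. Thus (22) exceeds (19).

For $k=1$, we use $t\le2\zeta/3$ and (17) to find:

$$(2-\varepsilon)x-t\varepsilon\ge\tfrac23\zeta-\varepsilon\left(\zeta+\tfrac16\right)>0\qquad\qquad y_1\le\zeta(1+0.83\zeta)-\varepsilon\zeta$$

Also $4(\Gamma-\gamma)\ge\zeta^2$ and $\varepsilon/6\le\zeta^2/9$. Therefore:

$$\frac{h'}h-\frac{u'}u\ge\zeta\left[\zeta+0.4(1-0.23\zeta)-(1+0.83\zeta)+\frac23-\frac\zeta9\right]\ge\zeta\,(0.06-0.04\zeta)>0\quad(23)$$

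*Step 5: counting zeros.* The $N$ positive zeros of $h$ divide $r>\frac14$ into $N+1$ open intervals. Suppose $u$ has no zero in one of them, and choose signs so that $u,h>0$ there.

The Wronskian $J=uh'-u'h$ is nonnegative at the left end, either by Step 4 or because $h$ vanishes there. By Step 3, $J'=(q_h-q_u)uh>0$. At a finite right end, this contradicts $J=uh'\le0$. On the unbounded interval, $(u/h)'=-J/h^2$ forces $u$ to become negative, since $h$ is bounded. Thus $u$ has at least $N+1$ zeros.

Zeros of $u$ occur at the angles $\beta-\pi/2$ modulo $\pi$, where (5) has slope $-E-\gamma/k<0$. The final angle is therefore at most $\beta-\pi/2-N\pi$. Hence $D_N^-\le\beta+\omega-\pi/2<0$. ∎

**The anomalous magnetic moment.** An anomaly $a>0$, such as Schwinger's value $\alpha/2\pi$ [17], replaces $\kappa/r$ by $\kappa/r-p$ in (3) and (5), where $p=aV'/2\ge0$ [2]. This term is $O(r)$ at the origin and $O(r^{-2})$ at infinity. It does not change the slope of the angle at a node, so Lemma 1 still applies.

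**Lemma 5.** *Assume (15), and let $a>0$. If $Y$ is a bound state with at least one node and $X$ is regular at the same energy, then $\phi(\infty)<\theta(\infty)+\pi$.*

*Proof.* At $\theta=-\beta$, the slope is at least $\gamma/k-E$. If $E\le\gamma/k$, then $\theta$ stays above $-\beta$ and there is no node. Hence $E>\gamma/k$. This gives $\zeta>kb$, and also $1<U<1+\zeta/r$ for $r\le\frac14$.

Let $\theta_0$ and $\phi_0$ be the regular angles at this same energy with $a=0$. For $0<r\le\frac14$, comparison gives:

$$-\frac\pi6-\frac{3r}2\le\theta_0\le0\qquad\qquad\frac\pi3-\frac{3r}2\le\phi_0<\frac\pi2\quad(24)$$

Indeed, on either lower line we have $\kappa\sin2\vartheta\ge\sqrt3/2\ge\zeta$ and $\cos2\vartheta\ge-\frac12$, so the slope (5) is at least $-\frac32$.

By (24), this pair has $0<\delta<\pi$ on $(0,\frac14]$. Its value of $\Omega$ at $r=\frac14$ is therefore positive by (9). The added slope $-p\sin2\vartheta$ is nonnegative along $\theta_0$ and nonpositive along $\phi_0$. Thus $\theta\ge\theta_0$ and $\phi\le\phi_0$ at $r=\frac14$.

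For $r\ge\frac14$, definition (7) becomes $\Omega=\det(TY,X)$, where $T=\zeta+kA$. This constant matrix has positive eigenvalues $\zeta\pm kb$, with eigendirections at the angles $\pm\omega$. It therefore acts on angles by an increasing map $\tau$ that fixes each of the points $\pm\omega+\pi\mathbb Z$. Setting $\psi=\phi-\tau(\theta)$, we have:

$$\Omega=|TY|\,\sigma\sin\psi\qquad\qquad\Omega'=-2kp\left[(1-E)Gg+(1+E)Ff\right]\quad(25)$$

At $r=\frac14$, the angle $\phi_0-\tau(\theta_0)$ lies in $(-\pi,2\pi)$ by (24). Its sine is positive, so it is less than $\pi$. Hence $\psi(\frac14)<\pi$ as well.

When $\psi=\pi$, we have $X=-cTY$ for some $c>0$. The square bracket in (25) then equals:

$$-c\left\{\zeta\left[(1-E)G^2+(1+E)F^2\right]+2kb^2FG\right\}$$

This is negative definite because $\zeta>kb$. Thus $\Omega'>0$ whenever $r\ge\frac14$ and $\psi$ is sufficiently close to $\pi$.

But $\Omega$ is positive just below $\psi=\pi$, and it would have to fall to zero for $\psi$ to reach $\pi$ at a finite radius. It would also have to fall to zero if $\psi\to\pi$ at infinity, since both solutions would then decay. Therefore $\psi(\infty)<\pi$. The map $\tau$ fixes $\theta(\infty)$, which completes the proof. ∎

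## 3. RESULTS

Our first result has no restriction on the strength or the radius of the charge.

**Theorem 1.** *For every potential (2) and every $k\ge1$, the levels with $j=k-\frac12$ interlace strictly:*

$$E_{n,+k}<E_{n,-k}\quad(n>k)\qquad\qquad E_{n,-k}<E_{n+1,+k}\quad(n\ge k)\quad(26)$$

*Each inequality holds whenever its two levels exist in $(-1,1)$. No energy in $(-1,1)$ is an eigenvalue for both $+k$ and $-k$.*

The existence condition allows for very large charges, whose lowest levels may have entered the negative continuum.

*Proof.* Take $E=E_{n,-k}$ and $N=n-k$. Then $\theta(\infty)=-\omega-N\pi$, so Lemma 3 gives:

$$D_N^+(E)=\delta(\infty)>0\qquad\qquad D_{N-1}^+(E)=\delta(\infty)-\pi<0\quad(27)$$

The second statement applies when $N\ge1$. For $\kappa=+k$, the node counts $N$ and $N-1$ belong to the principal numbers $n+1$ and $n$. Lemma 1 now gives (26). Since $\delta(\infty)$ is not a multiple of $\pi$, the energy $E$ is not a level for $+k$. ∎

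Our second result orders the entire bound spectrum.

**Theorem 2.** *Under (15), all the hydrogenic levels exist, and there are no others in $(-1,1)$. For $1\le k\le n$ they satisfy:*

$$S_{n,k}<E_{n,+k}<E_{n,-k}<S_{n,k+1}\quad(28)$$

*Here $E_{n,+k}$ is omitted when $k=n$. Distinct triples $(n,\ell,j)$ have distinct energies, ordered first by increasing $n$, then by increasing $j$, and then by decreasing $\ell$. Each energy has multiplicity exactly $2j+1$.*

*Proof.* Lemmas 1 and 4 show that $E_{n,-k}$ exists strictly between $S_{n,k}$ and $S_{n,k+1}$. For $k<n$, Lemma 4 and (27) show that $D_{n-k-1}^+$ changes sign between $S_{n,k}$ and $E_{n,-k}$. Thus $E_{n,+k}$ exists strictly between those values.

This accounts for every $\kappa$ and every node count, so Lemma 1 excludes any other level. The intervals (28) are disjoint for different $k$ at fixed $n$. They are also disjoint for different $n$, because $\gamma_{n+1}-1<n<n+\gamma_1$ implies $S_{n,n+1}<S_{n+1,1}$. Each radial eigenvalue is simple, so only the $2j+1$ orientations share an energy. ∎

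The spectrum therefore begins as follows, whatever the shape of the charge:

$$1s_{1/2}<2p_{1/2}<2s_{1/2}<2p_{3/2}<3p_{1/2}<3s_{1/2}<3d_{3/2}<3p_{3/2}<3d_{5/2}<4p_{1/2}<\cdots\quad(29)$$

In the notation of [6], we may write $E_{n,\kappa}=S_{n,k}+\lambda_{n,\kappa}$. The shifts are now determined by a single potential, and for every $n$ they obey:

$$0<\lambda_{n,+k}<\lambda_{n,-k}<S_{n,k+1}-S_{n,k}\quad(30)$$

Our last result includes the magnetic part of the radiative correction.

**Theorem 3.** *Assume (15), and add any anomalous moment $a>0$. Then $E_{n,+k}<E_{n,-k}$ for every $n>k$ for which both levels exist.*

*Proof.* At $E=E_{n,-k}$, Lemma 5 gives $D_{n-k-1}^+(E)<0$. Lemma 1 then places $E_{n,+k}$ below $E$. ∎

## 4. DISCUSSION

TABLE II compares our results with the closest earlier work. Theorem 1 supplies the nonperturbative Dirac rule for the sign of $\nabla^2V$ that produces the Lamb order. It applies equally to superheavy ions and to muonic atoms, where the nucleus can be as large as the orbit. Theorem 2 establishes the nondegeneracy sought in [6] for all bound states of one local Hamiltonian. The positivity of the shifts in (30) is what Hall's comparison principle leads one to expect [11]. The order within each pair and the upper bound for all $n$ are what exclude coincidences.

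TABLE II. Results on lifting the Coulomb degeneracy. The entries for [8] and [9] follow the account in [10].

| Work | Equation and potential | Conclusion |
|---|---|---|
| [7] | Schrödinger, either sign of $\nabla^2V$ | Order in $\ell$ |
| [8] | Dirac, perturbations of Coulomb | Order at equal $j$, perturbatively |
| [9] | Dirac, increasing $V$ with $\nabla^2V<0$ | Screened-atom order, with $ns_{1/2}$ below $np_{1/2}$ |
| [6] | Dirac, Coulomb plus a constant for each state | Shifted energies, evaluated for $n\le2$ |
| Theorem 1 | Dirac, any potential (2) | Strict interlacing at equal $j$, for any $Z$ |
| Theorem 2 | Dirac, (2) with (15) | All levels distinct and ordered |
| Theorem 3 | Dirac, (2) with (15), any anomaly $a>0$ | Lamb order within every pair |

A lowest-order estimate, which is not used in any proof, indicates that (15) is wide enough to hold the observed Lamb shift. For small $\zeta$, smearing raises an $ns$ level by about $\frac23\zeta^4\langle r^2\rangle/n^3$, where $\langle r^2\rangle$ is the mean square radius of the charge. The $n=2$ fine-structure interval is about $\zeta^4/32$, or 10 950 MHz in hydrogen. For a uniform ball of radius $R$, the ratio of the $2s$ shift to this interval is $8R^2/5$. A shift of 1058 MHz then corresponds to $R\approx0.246$, inside our range. The same estimate puts $2s_{1/2}$ above $2p_{3/2}$ once $R$ exceeds about $0.79$, so some limit on the radius is to be expected in Theorem 2.

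Our theorems concern the exact order of the levels, and they add no digits to the quantum-electrodynamic value of the Lamb shift. The charge profile is an input. Vacuum polarization, the state dependence of the Bethe logarithm, recoil, and hyperfine structure lie outside the model. With an anomalous moment, we have proved the order within each pair, but not the complete order (29). The remaining $(2j+1)$-fold degeneracy cannot be removed by any spherically symmetric interaction.
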